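\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dir}{\mathrm{D}}
\newcommand{\Neu}{\mathrm{N}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title[Guided modes in planar photonic crystals]{On the existence, number and dispersion of guided modes in planar photonic crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

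\begin{document}

\begin{abstract}
We consider the operator $-\eps^{-1}\Delta$ in a two-dimensional periodic
medium with a line defect. First we find the optimal range of relative
strengths in which a defect of one sign must create guided modes in a gap
$(\mu_0,\mu_1)$, and we count the modes of weak defects exactly, with no
non-degeneracy condition at the band edges. Next we show that, for every
defect and every quasimomentum, the gap contains at most
$3\mu_1\norm{\eps}_\infty+18$ eigenvalues. Finally we prove that in any
bounded frequency range the guided modes form finitely many analytic curves
and points, and that the spectrum of the waveguide is purely absolutely
continuous. The last two results answer questions of Brown, Hoang, Plum and
Wood and of Hoang and Radosz.
\end{abstract}

\maketitle

\section{Introduction}

A photonic crystal is a periodic dielectric which blocks light whose frequency
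lies in certain intervals, the spectral gaps. If the material is altered along
a line, light of such a frequency may be able to travel along the alteration.
The resulting waves are known as guided modes (see \cite{Joann}). For polarised
waves in a planar structure they are governed by the operator
$$L=-\eps^{-1}\Delta,\qquad \eps=\eps_0+\eps_1,$$
in $\R^2$. Here $\eps_0$ describes the crystal and $\eps_1$ a defect parallel
to the $x$-axis. Fixing the quasimomentum $k_x$ along the defect gives an
operator $L(k_x)$, and the guided modes correspond to its eigenvalues in a gap
$(\mu_0,\mu_1)$ of the unperturbed problem.

Brown, Hoang, Plum and Wood \cite{BHPW} proved that a non-zero $\eps_1\ge0$
creates at least one such eigenvalue provided that
\begin{equation}\label{old}
\norm{\eps_1}_\infty<\frac{\mu_1-\mu_0}{\mu_0}\,\inf\eps_0 .
\end{equation}
They also proved that for fixed $k_x$ the gap contains finitely many
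eigenvalues, though their method gives no bound. They asked whether finitely
many band functions describe the guided modes as $k_x$ varies. The exact number
of eigenvalues created by weak defects was later found for line defects in three
dimensions \cite{BHPW14} and for the other polarisation \cite{BHPRW}. Both
counts assume non-degenerate band edges, as does the work \cite{Zel} on
Schr\"odinger operators. Hoang and Radosz \cite{HR} showed that $L$ has no
eigenvalues, and left open whether it can have singular continuous spectrum.

We first ask how strong a defect of one sign may be if it is to be certain of
creating a guided mode. The answer is
$$\mu_0/\mu_1\le\eps/\eps_0\le\mu_1/\mu_0 .$$
In this range there are at least $\sum m_p/2$ eigenvalues, where the $m_p$ are
the orders of the extrema of the band functions at the relevant edge. Weak
defects create exactly this number, and there is a corresponding result for
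defects which change sign (Theorem \ref{exist}). The range cannot be enlarged
for any pair $\mu_0,\mu_1$ (Theorem \ref{sharp}). In particular, the
existence theorem of \cite{BHPW} becomes false if its smallness condition is
simply omitted.

We then turn to arbitrary defects. The number of eigenvalues in the gap is at
most $3\mu_1\norm{\eps}_\infty+18$, whatever $k_x$ and the band structure may
be, and this order of growth is attained (Theorem \ref{count}). The question of
\cite{BHPW} has a positive answer in each bounded frequency range, even when
embedded eigenvalues are included, and $L$ is purely absolutely continuous
(Theorem \ref{structure}). If all frequencies are considered at once, the
answer is negative (Proposition \ref{infinite}).

Several of our tools come from earlier work. Parzygnat, Lee, Avniel and Johnson
\cite{PLAJ} detect eigenvalues in gaps by squaring the operator. They prove the
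Schr\"odinger analogue of Theorem \ref{exist}(1), with a strict inequality and
with undifferentiated Bloch functions. Our weak coupling count is in the spirit
of Weidl's results \cite{Weidl} at the bottom of the spectrum. The weighted
estimates in sections \ref{number} and \ref{curves} are variants of Thomas'
argument \cite{Thomas}. Finite-dimensional reductions of periodic problems on
cylinders are developed in \cite{Kuch,KT}, and subanalytic geometry was applied
to fibered operators in \cite{GN}. Proposition \ref{flat} follows the strategy
of \cite{HR}, and Proposition \ref{infinite} adapts the thin-layer induction of
Ammari, Gao and Qiu \cite{AGQ}.

Section \ref{setting} fixes the notation, and section \ref{edges} studies the
solutions at the ends of a gap. Sections \ref{creation}, \ref{number} and
\ref{curves} deal in turn with the existence, the number and the dispersion of
the guided modes.

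\section{Setting of the problem}\label{setting}

Let $\eps_0$ and $\eps=\eps_0+\eps_1$ be bounded measurable functions on $\R^2$
with positive lower bounds. We assume that $\eps_0$ is $\Z^2$-periodic, and
that $\eps_1$ has period $1$ in $x$ and vanishes outside $W=\R\times(0,1)$.
Note that $\norm{\eps_0}_\infty\le\norm{\eps}_\infty$. Put
$$\T=\R/\Z,\quad \Omega=\T\times\R,\quad Q=\T\times(0,1),\quad
H=-(\partial_x+ik_x)^2-\partial_y^2 .$$
The operators $L_0(k_x)=\eps_0^{-1}H$ and $L(k_x)=\eps^{-1}H$, with domain
$H^2(\Omega)$, are self-adjoint in the weighted spaces $L^2_{\eps_0}(\Omega)$
and $L^2_\eps(\Omega)$. They have the same essential spectrum, and $L$ is
unitarily equivalent to the direct integral of the $L(k_x)$ over $[-\pi,\pi]$
(see \cite{BHPW}; multiplication by $e^{ik_xx}$ gives the quasi-periodic
formulation used there). A norm without subscript is the unweighted $L^2$-norm
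or an operator norm. If $u=\sum_n u_n(y)e^{2\pi inx}$, then
$$(Hu)_n=-u_n''+\xi_n^2u_n,\qquad \xi_n=2\pi n+k_x .$$

We use unique continuation in the following form. A solution of $Hu=Vu$ with
$V\in L^\infty$ is zero if it vanishes on a non-empty open set. For real $V$
and $k_x$, vanishing on a set of positive measure suffices \cite{FG}.

Until the end of section \ref{number}, $k_x\in[-\pi,\pi]$, and $(\mu_0,\mu_1)$
with $\mu_0>0$ is a gap of $L_0(k_x)$, that is, a component of
$\R\setminus\sigma(L_0(k_x))$. Let $N$ be the number of eigenvalues of $L(k_x)$
in this gap, counted with multiplicity. For $u\in H^2(\Omega)$ define
\begin{align*}
q[u]&=\norm{\bigl(L(k_x)-\tfrac{\mu_0+\mu_1}2\bigr)u}_\eps^2
-\bigl(\tfrac{\mu_1-\mu_0}2\bigr)^2\norm{u}_\eps^2\\
&=\int_\Omega \eps^{-1}|Hu|^2-(\mu_0+\mu_1)(Hu)\overline u+\mu_0\mu_1\eps|u|^2 .
\end{align*}
For a Hermitian form, let $\ind$ be the supremum of the dimensions of the
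subspaces on which it is negative definite. The spectral theorem gives
$N=\ind q$. The form $q_0$ built in the same way from $\eps_0$ is non-negative,
and
\begin{equation}\label{q1}
q=q_0+q_1,\qquad
q_1[u]=\int_Q\eps_1\Bigl(\mu_0\mu_1|u|^2-\frac{|Hu|^2}{\eps_0\eps}\Bigr).
\end{equation}
The form $q_1$ is bounded on $H^2(Q)$.

We also need a version of the familiar supercell approximation. For $M\in\N$,
let $N_M(I)$ be the number of eigenvalues in $I$ of $\eps^{-1}H$ on
$\T\times(-M,M)$ with periodic conditions in $y$.

\begin{lemma}\label{super}
\begin{enumerate}
\item For every bounded open interval $I$, the spectral projection of $L(k_x)$
for $I$ has rank at most $\liminf_M N_M(I)$.
\item If $I\subset(\mu_0,\mu_1)$ is compact, then $N_M(I)\le N$ for large $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Form $q$ with the endpoints of $I$ in place of $\mu_0,\mu_1$. By density, a
finite-dimensional subspace on which $q$ is negative definite can be replaced
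by one consisting of compactly supported functions. These can be transplanted
to every large supercell without changing $q$.

(2) On the spectral subspace of the supercell for $I$ we have
$q[u]\le-c\norm{u}^2$ and $\norm{u}_{H^1}+\norm{Hu}\le C\norm{u}$, with $c,C>0$
independent of $M$. Choose smooth functions of $y$ with $\chi_1^2+\chi_2^2=1$,
with $\chi_1=1$ for $|y|\le M/4$ and $\chi_1=0$ for $|y|\ge M/2$, and with first
and second derivatives $O(1/M)$. Then
$q[\chi_1u]+q[\chi_2u]=q[u]+O(1/M)\norm{u}^2$. The unperturbed supercell has no
spectrum in the gap, so $q[\chi_2u]\ge0$. Hence $q[\chi_1u]<0$ for $u\ne0$ and
large $M$, and $\chi_1u$ may be regarded as a function on $\Omega$.
\end{proof}

\section{Bloch functions at band edges and their derivatives}\label{edges}

We recall some facts from \cite[Section 3]{BHPW} and
\cite[Theorem VII.3.9]{Kato}. There are band functions $\la_s(k)$ and Bloch
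functions $\psi_s(k)=e^{iky}\phi_s(k)$, $s\in\N$, with $\la_s$ and
$\phi_s(k)\in H^2(\T^2)$ real-analytic in $k\in\R$, such that
$H\psi_s=\la_s\eps_0\psi_s$. For each $k$ the $\psi_s(k)$ form an orthonormal
basis of $L^2_{\eps_0}(Q)$. No $\la_s$ is constant, and $\la_s\to\infty$ locally
uniformly as $s\to\infty$. Choose an interval $B$ of length $2\pi$ at whose ends
no $\la_s$ equals $\mu_0$ or $\mu_1$. Every $u\in H^2(\Omega)$ has an expansion
$u=\sum_s\int_Ba_s(k)\psi_s(k)\,dk$, and
\begin{equation}\label{q0}
q_0[u]=2\pi\sum_s\int_B(\la_s(k)-\mu_0)(\la_s(k)-\mu_1)|a_s(k)|^2\,dk .
\end{equation}

There are finitely many pairs $(s_p,k_p)\in\N\times B$ with
$\la_{s_p}(k_p)\in\{\mu_0,\mu_1\}$. Each $k_p$ is an extremum of $\la_{s_p}$, so
$\la_{s_p}-\la_{s_p}(k_p)$ vanishes there to an even order $m_p\ge2$. For
$j=0,1$ let
\begin{gather*}
\cP_j=\operatorname{span}\{\partial_k^l\psi_{s_p}(k_p):\
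\la_{s_p}(k_p)=\mu_j,\ 0\le l<m_p/2\},\\
\nu_j=\sum_{p:\ \la_{s_p}(k_p)=\mu_j}\frac{m_p}2\ \ge1 .
\end{gather*}

\begin{lemma}
Every $\psi\in\cP_j$ solves $H\psi=\mu_j\eps_0\psi$, and $\dim\cP_j=\nu_j$.
\end{lemma}

\begin{proof}
For the first claim, differentiate
$(H-\mu_j\eps_0)\psi_{s_p}=(\la_{s_p}-\mu_j)\eps_0\psi_{s_p}$ at $k_p$. For the
second, note that the translate of $\partial_k^l\psi_{s_p}(k_p)$ by $n\in\Z$ in
$y$ is $e^{ik_pn}$ times a polynomial in $n$ with leading term
$(in)^l\psi_{s_p}(k_p)$. In a vanishing linear combination, the polynomials
belonging to different values of $e^{ik_p}$ vanish separately. The Bloch
functions with a common $k_p$ are orthonormal, so the coefficients with the
highest $l$ vanish. By induction, all coefficients do.
\end{proof}

Put $\cP=\cP_0\oplus\cP_1$. The next result identifies $\cP$ with the set of
local limits of functions for which $q_0$ tends to zero.

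\begin{prop}\label{hardy}
\begin{enumerate}
\item There are linear maps $A_\delta:\cP\to H^2(\Omega)$ such that
$q_0[A_\delta\psi]\to0$ and $A_\delta\psi\to\psi$ in $H^2(Q)$ as $\delta\to0$.
\item There is a linear map $\Pi:H^2(\Omega)\to\cP$ such that
$\norm{u-\Pi u}^2_{H^2(Q)}\le Cq_0[u]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $q_0^{1/2}$ is a seminorm, it is enough to treat
$\psi=\partial_k^l\psi_{s_p}(k_p)$. Take $g\in C_c^\infty(-1,1)$ with integral
$1$, let $g_\delta(k)=\delta^{-1}g((k-k_p)/\delta)$, and put
$$A_\delta\psi=(-1)^l\int_B g_\delta^{(l)}(k)\psi_{s_p}(k)\,dk
=\int_B g_\delta(k)\,\partial_k^l\psi_{s_p}(k)\,dk .$$
The second expression tends to $\psi$ in $H^2(Q)$. The first, with \eqref{q0},
gives $q_0[A_\delta\psi]=O(\delta^{m_p-2l-1})$, and $m_p-2l-1\ge1$.

(2) Choose intervals $U_p\subset B$ centred at $k_p$ such that the sets
$\{s_p\}\times U_p$ are disjoint and
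$(\la_{s_p}-\mu_0)(\la_{s_p}-\mu_1)\ge c|k-k_p|^{m_p}$ on $U_p$. Outside these
sets, $(\la_s-\mu_0)(\la_s-\mu_1)\ge c(1+\la_s^2)$. Thus $u$ differs from
$\sum_p\int_{U_p}a_{s_p}\psi_{s_p}\,dk$ by at most $Cq_0[u]^{1/2}$ in
$H^2(\Omega)$. Define $\Pi u$ by replacing $\psi_{s_p}$ in this sum with its
Taylor polynomial of degree $m_p/2-1$ at $k_p$. In $H^2(Q)$ the further error is
at most
\[C\sum_p\int_{U_p}|a_{s_p}(k)|\,|k-k_p|^{m_p/2}\,dk\le Cq_0[u]^{1/2}.\qedhere\]
\end{proof}

\section{Creation of eigenvalues in the gap}\label{creation}

\subsection{Existence and multiplicity}

For $\psi\in\cP$ and $\varphi\in H^2(\Omega)$, Proposition \ref{hardy}(1) gives
$$q[A_\delta\psi+\varphi]\to\widetilde q[\psi,\varphi]
:=q_0[\varphi]+q_1[\psi+\varphi].$$
On a finite-dimensional subspace of $\cP\times H^2(\Omega)$ the convergence is
uniform over the unit sphere. Therefore
\begin{equation}\label{lower}
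N\ge\ind\widetilde q .
\end{equation}
This leads to our first main result. Its first part restricts neither the sign
nor the size of the defect.

\begin{theorem}\label{exist}
Suppose that $\eps_1\ne0$ on a set of positive measure.
\begin{enumerate}
\item Let $j\in\{0,1\}$, and let $F$ be a subspace of $\cP_j$ such that
\begin{equation}\label{criterion}
\int_Q\frac{\eps_1}{\eps}\,(\mu_j\eps_0-\mu_{1-j}\eps)\,|\psi|^2\ge0
\quad\text{for all }\psi\in F .
\end{equation}
Then $N\ge\dim F$.
\item If $1\le\eps/\eps_0\le\mu_1/\mu_0$ a.e., then $N\ge\nu_1$. If
$\mu_0/\mu_1\le\eps/\eps_0\le1$ a.e., then $N\ge\nu_0$.
\item There is $c>0$, independent of $\eps_1$, such that both bounds in
\textup{(2)} are equalities when $\norm{\eps_1}_\infty\le c$.
\item Suppose that the form $\int_Q\eps_1|\psi|^2$ is non-degenerate on $\cP_0$
and on $\cP_1$, with $n_0^-$ negative squares on $\cP_0$ and $n_1^+$ positive
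squares on $\cP_1$. Then for small $t>0$ the defect $t\eps_1$ creates exactly
$n_0^-+n_1^+$ eigenvalues in the gap.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $\psi\in\cP_j$ the integral in \eqref{criterion} equals
$-q_1[\psi]/\mu_j$, so $q_1\le0$ on $F$. With $g=\eps_1\psi/\eps$, the associated
sesquilinear form is
$$q_1(\psi,\varphi)=-\mu_j\int_\Omega g\,\overline{(H-\mu_{1-j}\eps)\varphi}.$$
Suppose this vanishes for all $\varphi\in H^2(\Omega)$. Then
$Hg=\mu_{1-j}\eps g$. As $g=0$ outside $Q$, unique continuation gives $g=0$. So
$\psi$ vanishes on a set of positive measure, and hence $\psi=0$.

It follows that, for a basis $\psi^1,\dots,\psi^n$ of $F$, we can find
$\varphi^1,\dots,\varphi^n\in H^2(\Omega)$ with
$q_1(\psi^i,\varphi^l)=\delta_{il}$. For $z\in\C^n$ and $t>0$ we obtain
$$\widetilde q\Bigl[\sum z_i\psi^i,\,-t\sum z_i\varphi^i\Bigr]\le(-2t+Ct^2)|z|^2 .$$
Take $t$ small and use \eqref{lower}.

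(2) The integrand in \eqref{criterion} is non-negative, with $j=1$ in the first
case and $j=0$ in the second.

(3) From \eqref{q1},
\begin{equation}\label{linear}
q_1[u]=q_1'[u]+\int_Q\frac{\eps_1^2}{\eps_0^2\eps}|Hu|^2,\qquad
q_1'[u]:=\int_Q\eps_1\bigl(\mu_0\mu_1|u|^2-|\eps_0^{-1}Hu|^2\bigr).
\end{equation}
Let $j=0$ if $\eps_1\ge0$, and $j=1$ if $\eps_1\le0$. The functions $u$ with
$\psi:=\Pi u\in\cP_j$ form a subspace of codimension at most $\nu_{1-j}$. With
$r=u-\psi$, the integrand of $q_1'[u]$ is
$$\eps_1\bigl(\mu_0\mu_1|\psi+r|^2-|\mu_j\psi+\eps_0^{-1}Hr|^2\bigr)
\ge-C|\eps_1|\bigl(|r|^2+|Hr|^2\bigr),$$
because $\mu_0\mu_1-\mu_j^2$ is non-zero and has the sign of $\eps_1$. By
Proposition \ref{hardy}(2), $q\ge(1-C\norm{\eps_1}_\infty)q_0$ on this subspace.
Hence $N\le\nu_{1-j}$ when $\norm{\eps_1}_\infty\le1/C$.

(4) For $\psi^0\in\cP_0$ and $\psi^1\in\cP_1$ the mixed terms cancel, leaving
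$$q_1'[\psi^0+\psi^1]=(\mu_1-\mu_0)\int_Q\eps_1
\bigl(\mu_0|\psi^0|^2-\mu_1|\psi^1|^2\bigr).$$
So $\cP=\cP^+\oplus\cP^-$, where $\pm q_1'$ is positive definite on $\cP^\pm$
and $\dim\cP^-=n_0^-+n_1^+$. By \eqref{linear}, the defect $t\eps_1$ adds to
$q_0$ the form $tq_1'$ and a non-negative form of size $O(t^2)$. Applying
\eqref{lower} with $\varphi=0$ gives $N\ge\dim\cP^-$ for small $t$. If
$\Pi u\in\cP^+$, then
$q_1'[u]\ge-C\norm{u-\Pi u}_{H^2(Q)}^2\ge-Cq_0[u]$, so $q[u]\ge0$ for small $t$.
This gives $N\le\dim\cP^-$.
\end{proof}

\begin{remark}
Part (2) allows $0\le\eps_1\le\frac{\mu_1-\mu_0}{\mu_0}\eps_0$. At each point this
exceeds the bound \eqref{old} by the factor $\eps_0/\inf\eps_0$, which is large in
the dense part of a high-contrast crystal.
\end{remark}

\subsection{Optimality of the range}

We now show that the bounds on $\eps/\eps_0$ in Theorem \ref{exist}(2) cannot be
relaxed, even for defects proportional to $\eps_0$.

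\begin{theorem}\label{sharp}
Let $0<\mu_0<\mu_1$ and $k_x^*\in[-\pi,\pi]$, and let $K$ be a compact subset of
$(0,\infty)\setminus[\mu_0/\mu_1,\mu_1/\mu_0]$. There is an $\eps_0$ such that
$(\mu_0,\mu_1)$ is a gap of $L_0(k_x^*)$ and, whenever $\eps=t\eps_0$ in $W$ with
$t\in K$, the operator $L(k_x^*)$ has no spectrum in this gap.

Moreover, for every $k_x$ there is a gap of $L_0(k_x)$ which contains a
prescribed compact subinterval of $(\mu_0,\mu_1)$ and no spectrum of $L(k_x)$.
\end{theorem}

\begin{proof}
The crystal will have three small concentric rings in each cell, which behave
like a chain of three masses. Take polar coordinates $(r,\theta)$ about the
centre of the square $(0,1)^2$, and write $r=\frac12e^{-\zeta}$. For large $\ell$
and $j=1,2,3$, let $I_j=(\ell^2+j\ell,\ell^2+j\ell+1)$ and $Y_j=\{\zeta\in I_j\}$.
Let $(\gamma_1,\gamma_2,\gamma_3)=(1,\gamma,1)$, where $\gamma$ ranges over a
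compact subinterval of $(0,\infty)$ with $2\mu_0/(\mu_1-\mu_0)$ in its interior.
Put
$$\rho=\eta+\ell^{-1}r^{-2}\sum_j\gamma_j\mathbf 1_{Y_j},$$
with $\eta>0$ to be chosen. On $\C^3$, the form $a[c]=|c_1-c_2|^2+|c_2-c_3|^2$
has the eigenvalues $e_1=0$, $e_2=1$, $e_3=1+2/\gamma$ relative to
$b[c]=\sum\gamma_j|c_j|^2$. Set $e_4=\infty$. We claim that, for $j\le4$, the
$j$-th Dirichlet and Neumann eigenvalues of $-\rho^{-1}\Delta$ on the square tend
to $e_j$ as $\ell\to\infty$, uniformly in $\gamma$. Recall that the Dirichlet
integral keeps its form in the coordinates $(\zeta,\theta)$.

For an upper bound, take the continuous function $u(\zeta)$ which is $0$ for
$\zeta\le0$, equals $c_j$ on $I_j$, is linear in between, and is constant beyond
$I_3$. Then
$$\int|\nabla u|^2\le2\pi\Bigl(\frac{|c_1|^2}{\ell^2}+\frac{a[c]}{\ell-1}\Bigr),
\qquad \int\rho|u|^2\ge\frac{2\pi}\ell\, b[c].$$
So the $j$-th Dirichlet eigenvalue is at most $e_j+o(1)$ for $j\le3$.

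For a lower bound, let $u\in H^1((0,1)^2)$ and $E=\int|\nabla u|^2$. Let
$v(\zeta)$ be the mean of $u$ over $\theta$, and let $c_j=\int_{I_j}v$. Then
$c_{j+1}-c_j=\int w_jv'$, where $w_j(\zeta)=|I_j\cap(\zeta-\ell,\zeta)|$. Since
$\int w_j=\ell$ and $w_1+w_2\le1$, the Cauchy--Schwarz inequality gives
$2\pi a[c]\le\ell E$. Poincar\'e's inequality gives
$$\iint_{Y_j}|u|^2\,d\zeta\,d\theta\le2\pi|c_j|^2+E,\qquad
\int|u|^2\le C_\ell(E+|c_1|^2).$$
With $\eta=(\ell^2C_\ell)^{-1}$ we get
$$\int\rho|u|^2\le\frac{2\pi}{\ell}\Bigl(1+\frac1\ell\Bigr)b[c]+\frac C\ell E .$$
Let $2\le j\le4$. If $c$ is $b$-orthogonal to the first $j-1$ eigenvectors of
$a$, the right side is at most $(1/e_j+o(1))E$. The min-max principle now proves
the claim.

Let $\la_j^\Dir(k_x)$ and $\la_j^\Neu(k_x)$ be the eigenvalues of $\rho^{-1}H$ on
$Q$ with Dirichlet and Neumann conditions at $y=0,1$. They lie between the
Neumann and Dirichlet eigenvalues of the square, so they tend to $e_j$ uniformly
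in $k_x$ and $\gamma$. They are continuous in $\gamma$. For large $\ell$ we can
therefore choose $\gamma$ with
$\la_3^\Neu(k_x^*)/\la_2^\Dir(k_x^*)=\mu_1/\mu_0$. Multiply $\rho$ by the constant
which makes $\la_2^\Dir(k_x^*)=\mu_0$, and let $\eps_0$ be the periodic extension
of the result. After this rescaling the four limits are $0,\mu_0,\mu_1,\infty$.

Put $(\alpha,\beta)=(\la_2^\Dir(k_x),\la_3^\Neu(k_x))$. The eigenvalues of the
defect cell are those of an unperturbed cell divided by $t$. For large $\ell$,
all $k_x$ and all $t\in K$, we have
\begin{align*}
\la_3^\Dir/t\le\alpha\quad\text{and}\quad\la_4^\Neu/t\ge\beta
&\qquad\text{if }t>\mu_1/\mu_0,\\
\la_1^\Dir/t\le\alpha\quad\text{and}\quad\la_2^\Neu/t\ge\beta
&\qquad\text{if }t<\mu_0/\mu_1 .
\end{align*}
Thus every cell, perturbed or not, has at least as many Dirichlet eigenvalues in
$[0,\alpha]$ as Neumann eigenvalues in $[0,\beta)$. By Dirichlet--Neumann
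bracketing, no supercell has an eigenvalue in $(\alpha,\beta)$. By Lemma
\ref{super}(1), neither $L_0(k_x)$ nor $L(k_x)$ has spectrum there.

It remains to see that $\alpha,\beta\in\sigma(L_0(k_x))$. Since $\eps_0$ is
invariant under $y\mapsto1-y$, the eigenfunctions for $\la_2^\Dir$ and
$\la_3^\Neu$ can be taken even or odd. They then satisfy periodic or antiperiodic
conditions in $y$, so they are Bloch functions.
\end{proof}

\section{The number of eigenvalues for arbitrary defects}\label{number}

For a finite cylinder $Z=\T\times(y_1,y_2)$, let $n_Z^\Dir(\la)$ and
$n_Z^\Neu(\la)$ count the eigenvalues less than $\la$ of $\eps^{-1}H$ on $Z$, with
Dirichlet and Neumann conditions respectively. We first bound their difference
independently of the length of $Z$. Periodicity in $y$ is not used in this step.

\begin{prop}\label{ND}
For $\la>0$ we have
$n_Z^\Neu(\la)-n_Z^\Dir(\la)\le8+\frac4\pi\la\norm{\eps}_{L^\infty(Z)}$.
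\end{prop}

\begin{proof}
Let $Z=\T\times(0,\ell)$, $V=\la\eps$ and $v=\norm{V}_{L^\infty(Z)}$. By left
continuity we may assume that $\la$ is not a Dirichlet eigenvalue. Put
$$E[u]=\sum_n\int_0^\ell\bigl(|u_n'|^2+\xi_n^2|u_n|^2\bigr),\qquad
h[u]=E[u]-\int_ZV|u|^2 .$$
Then $H^1(Z)$ is the $h$-orthogonal direct sum of $H^1_0(Z)$ and the space
$\mathcal S$ of solutions of $Hu=Vu$. The difference to be estimated is therefore
$\ind h|_{\mathcal S}$.

Choose $\tau\in(v,v+2\pi]$ to be an odd multiple of $\pi$ if $|k_x|\le\pi/2$, and
an even multiple otherwise. Then $\bigl||\xi_n|-\tau\bigr|\ge\pi/2$ for all $n$.
Call $n$ \emph{slow} if $|\xi_n|<\tau$ and \emph{fast} otherwise. There are
$\tau/\pi$ slow indices. It suffices to prove $h[u]\ge0$ for those
$u\in\mathcal S$ which satisfy the $4\tau/\pi$ conditions
$$u_n(0)=u_n'(0)=u_n(\ell)=u_n'(\ell)=0\qquad(n\text{ slow}).$$

Let $f$ solve $Hf=0$ with the same boundary values as $u$. It has no slow
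components. Let $w(y)=e^{-\tau\min(y,\ell-y)}$. For slow $n$ and $y<\ell/2$,
$$u_n(y)=-\int_0^y\frac{\sinh\xi_n(y-y')}{\xi_n}\,(Vu)_n(y')\,dy',$$
and for $y>\ell/2$ the same formula holds with $\ell$ as lower limit. For fast
$n$, the function $u_n-f_n$ is obtained from $(Vu)_n$ by the Dirichlet Green's
kernel, which lies between $0$ and $e^{-|\xi_n||y-y'|}/(2|\xi_n|)$. By Young's
inequality, these integral operators have norms at most
$$\frac1{\tau^2-\xi_n^2}\qquad\text{and}\qquad\frac1{|\xi_n|(|\xi_n|-\tau)}$$
with respect to $\norm{w\,\cdot\,}$. Both numbers are at most $2/(\pi\tau)$. Hence
$\norm{w(u-f)}\le\frac2\pi\norm{wu}$, and so $\norm{wu}\le3\norm{f}$.

For fast $n$, write $f_n=ae^{-\xi y}+be^{-\xi(\ell-y)}$, where
$\xi=|\xi_n|\ge\xi_*:=\tau+\pi/2$. The contribution of $f_n$ to $E[f]$ is
$\xi(1-e^{-2\xi\ell})(|a|^2+|b|^2)$, while
$$\norm{f_n/w}^2\le\frac{1-e^{-2(\xi-\tau)\ell}}{\xi-\tau}\,(|a|^2+|b|^2).$$
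Therefore $\norm{f/w}^2\le2E[f]/(\pi\xi_*)$. Also $\norm{f}^2\le E[f]/\xi_*^2$.
Since $u-f\in H^1_0(Z)$,
$$h[u]=h(u,f)=E[f]-\int_ZVu\overline f\ \ge\ E[f]-\tau\norm{wu}\norm{f/w}
\ \ge\ \Bigl(1-3\tau\sqrt{\frac2{\pi\xi_*^3}}\Bigr)E[f].$$
The arithmetic--geometric mean inequality gives $\xi_*^3\ge27\pi\tau^2/8$. So the
bracket is at least $1-4/(\sqrt3\pi)>0$.
\end{proof}

It follows that the single cell $Q$ determines $N$, up to a term which does not
depend on the defect.

\begin{theorem}\label{count}
Let $\Gamma=16+\frac8\pi\mu_1\norm{\eps_0}_\infty$. For every $k_x$, every gap
$(\mu_0,\mu_1)$ of $L_0(k_x)$ and every defect,
\begin{equation}\label{two}
n_Q^\Dir(\mu_1)-n_Q^\Neu(\mu_0+0)-\Gamma\ \le\ N\ \le\
n_Q^\Neu(\mu_1)-n_Q^\Dir(\mu_0+0)+\Gamma .
\end{equation}
In particular, $N\le3\mu_1\norm{\eps}_\infty+18$.
\end{theorem}

\begin{proof}
Removing $Q$ from the periodic supercell leaves a cylinder $Z$ made of $2M-1$
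unperturbed cells. With periodic conditions, $Z$ has no eigenvalues in the gap.
So the number $n_*$ of its eigenvalues below $\la$ is the same for all
$\la\in(\mu_0,\mu_1)$. Since $n_Z^\Dir(\la)\le n_*\le n_Z^\Neu(\la)$, Proposition
\ref{ND} shows that both counting functions are within $\Gamma/2$ of $n_*$.
Bracketing gives
$$n_Q^\Dir(\la)+n_*-\Gamma/2\le N_M([0,\la))\le n_Q^\Neu(\la)+n_*+\Gamma/2 .$$
Subtract these inequalities at two points of the gap, apply Lemma \ref{super}, and
let the points tend to $\mu_0$ and $\mu_1$. This proves \eqref{two}.

With $v=\mu_1\norm{\eps}_\infty$, the number $n_Q^\Neu(\mu_1)$ is at most the
number of pairs $n\in\Z$, $j\ge0$ with $\xi_n^2+\pi^2j^2<v$. This is at most
$(1+\sqrt v/\pi)^2\le2+2v/\pi^2$. Finally, $2/\pi^2+8/\pi<3$.
\end{proof}

\begin{remark}
Let $\eps=t\eps_0$ in $W$. Weyl's law on $Q$ and \eqref{two} give
$$\lim_{t\to\infty}\frac Nt=\frac{\mu_1-\mu_0}{4\pi}\int_Q\eps_0 .$$
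So the linear growth in $\norm{\eps}_\infty$ is optimal, and the set $K$ in Theorem
\ref{sharp} cannot be unbounded. We do not claim that $\Gamma$ or the numerical
constants are optimal.
\end{remark}

\section{Structure of the guided mode spectrum}\label{curves}

We now let $k_x$ vary. We shall encode the eigenvalue problem exactly by three
finite matrices which remain analytic across the bands and their edges.

\subsection{Reduction to finite matrices}

Fix $\Lambda>0$ and $k_*\in\{0,\pi\}$. The two intervals $|k_x-k_*|\le\pi/2$ cover
a period, so it is enough to treat each separately. Choose
$\tau\in k_*+\pi+2\pi\N$ with $\tau>2(\Lambda+2)\norm{\eps}_\infty$, and let
$$\cO=\{(k_x,\la)\in\C^2:\ |\Re k_x-k_*|<2,\ |\la|<\Lambda+2\}.$$
On $\cO$ we have $\bigl||\Re\xi_n|-\tau\bigr|>1$. Call $n$ slow if
$|\Re\xi_n|<\tau$ and fast otherwise. This does not depend on the point of $\cO$.

Let $\cH_0$ and $\cH_\pm$ be the Hilbert spaces of functions on $\Omega$ with norms
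$\norm{e^{-\tau|y|}u}$ and $\norm{e^{\pm\tau y}u}$. Then $\cH_\pm\subset\cH_0$. For
$j\in\{0,+,-\}$ define $G_j$ on $\cH_j$ by
$$(G_jf)_n(y)=\begin{cases}
\displaystyle-\int_{y_j}^y\frac{\sinh\xi_n(y-y')}{\xi_n}\,f_n(y')\,dy',
&n\text{ slow},\\[3mm]
\displaystyle\int_\R\frac{e^{-\omega_n|y-y'|}}{2\omega_n}\,f_n(y')\,dy',
&n\text{ fast}.
\end{cases}$$
Here $y_0=0$, $y_\pm=\pm\infty$, and $\omega_n=\pm\xi_n$ with $\Re\omega_n>0$.

\begin{lemma}\label{green}
The operators $G_j$ are holomorphic in $k_x$ and satisfy $HG_j=I$ and
$\norm{G_j}\le1/\max(\tau,|\Im k_x|)$.
\end{lemma}

\begin{proof}
The identity follows by differentiation. Put $z=|y-y'|$ and $\xi=|\Re\xi_n|$.
Conjugation by the weight multiplies a slow kernel by $e^{-\tau z}$, and a fast
kernel by at most $e^{\tau z}$. A slow kernel is bounded both by
$\sinh(\xi z)/\xi$ and by $e^{\xi z}/|\xi_n|$. Young's inequality thus gives the
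bound $(|\xi_n|\,|\xi-\tau|)^{-1}$ for all $n$, and also $(\tau^2-\xi^2)^{-1}$ for
slow $n$. This proves the estimate. Each component is holomorphic in $k_x$ and the
bound is uniform, so $G_j$ is holomorphic.
\end{proof}

By Neumann series, the operators $J_0=I-\la G_0\eps_0$ and $J=I-\la G_0\eps$ are
invertible on $\cH_0$. Likewise, $R_\pm=(I-\la G_\pm\eps_0)^{-1}G_\pm$ exists on
$\cH_\pm$ and is a right inverse of $H-\la\eps_0$.

Let $\cE$ be the kernel of $H$ in $\cH_0$. It has the holomorphic basis
$e^{2\pi inx}\cosh\xi_ny$, $e^{2\pi inx}\xi_n^{-1}\sinh\xi_ny$ ($n$ slow), by which
we identify it with $\C^d$. Since $HJ_0=H-\la\eps_0$, the operator $J_0$ maps
$$X=\{w\in\cH_0:\ Hw=\la\eps_0w\}$$
bijectively onto $\cE$. In the same way, for compactly supported
$f\in L^2(\Omega)$, the solutions of $(H-\la\eps)u=f$ in $\cH_0$ are
\begin{equation}\label{sol}
u=J^{-1}(c+G_0f),\qquad c\in\cE .
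\end{equation}
For such $u$, the functions $w_\pm=u-R_\pm(\la\eps_1u+f)$ lie in $X$. We write
$J_0w_\pm=S_\pm c+f_\pm$, where $f_\pm\in\cE$ depends linearly on $f$. The
translation $(\Theta w)(x,y)=w(x,y+1)$ is bounded and invertible on $\cH_0$ and
maps $X$ onto itself. We thus obtain the $d\times d$ matrices
\begin{equation}\label{matrices}
T=J_0\Theta J_0^{-1}|_\cE,\qquad S_\pm=J_0(I-\la R_\pm\eps_1)J^{-1}|_\cE .
\end{equation}
These matrices and the vectors $f_\pm$ are holomorphic on all of $\cO$. Let
$E_+(T)$ and $E_-(T)$ be the sums of the generalised eigenspaces of $T$ for the
eigenvalues of modulus less than $1$ and greater than $1$, respectively.

\begin{lemma}\label{decay}
The function \eqref{sol} lies in $L^2(\Omega)$ if and only if
\begin{equation}\label{match}
S_+c+f_+\in E_+(T)\quad\text{and}\quad S_-c+f_-\in E_-(T).
\end{equation}
For real $(k_x,\la)\in\cO$, we have $\la\in\sigma(L_0(k_x))$ if and only if $T$
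has an eigenvalue of modulus $1$.
\end{lemma}

\begin{proof}
Since $u-w_+\in\cH_+$, the function $u$ is square integrable over $y>0$ exactly
when $w_+$ is. By unique continuation, $\norm{\cdot}_{L^2(Q)}$ is a norm on the
finite-dimensional space $X$. So $\int_{y>0}|w_+|^2$ is comparable to
$\sum_{n\ge0}|T^nJ_0w_+|^2$, which is finite exactly when $J_0w_+\in E_+(T)$. The
region $y<0$ is treated in the same way. Finally, the eigenvectors of $T$ with
eigenvalues of modulus $1$ correspond under $J_0$ to the Bloch functions with
eigenvalue $\la$.
\end{proof}

\subsection{Properties of the operators $L(k_x)$}

A subset of $\R^n$ is \emph{definable} (or globally subanalytic) if it is obtained
by finitely many Boolean operations, products and projections from semialgebraic
sets and from graphs of functions on compact boxes which are real-analytic near the
box. A function is definable if its graph is. Any set described in terms of
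definable sets by finitely many connectives and quantifiers over real variables is
then definable. We use the following results \cite{vdD,DM}.
\begin{itemize}
\item[(D1)] A definable subset of $\R$ is a finite union of points and intervals.
\item[(D2)] Given finitely many definable subsets of $\R^2$, one can partition $\R$
into finitely many points and open intervals, and choose over each piece finitely
many definable analytic functions $\theta_1<\dots<\theta_n$, so that each given set
is a union of their graphs and of regions between, above or below them.
\item[(D3)] A bounded definable function on $(0,a)$ is given near $0$ by a
convergent power series in $t^{1/m}$, for some $m\in\N$ (a Puiseux series).
\end{itemize}
The condition $c\in E_+(T)$ says that $(T-z_1)\cdots(T-z_d)c=0$ for some $z_i$ with
$|z_i|<1$, and similarly for $E_-(T)$. Hence all conditions in Lemma \ref{decay}
are definable in $(k_x,\la,c)$ when $(k_x,\la)$ ranges over a compact box in $\cO$.

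\begin{prop}\label{nosc}
No operator $L(k_x)$ has singular continuous spectrum.
\end{prop}

\begin{proof}
Let $g\in L^2(\Omega)$ have compact support, and put $f=\eps g$. For
$0\le\Re\la\le\Lambda$ and $0<\Im\la\le1$, the function $u=(L(k_x)-\la)^{-1}g$ is
given by \eqref{sol}, where $c$ is the unique solution of \eqref{match}. Now
$\Phi(\la)=\int u\overline f$ is affine in $c$, with coefficients holomorphic on
$\cO$. So $\Phi$ is definable on this rectangle, and so is the set of
$\la\in[0,\Lambda]$ for which $\Im\Phi(\la+i\eta)\to\infty$ as $\eta\searrow0$.

The function $\Phi$ is the Borel transform of the spectral measure of $g$. By the
theorems of Fatou and de la Vall\'ee Poussin, the set just described has Lebesgue
measure zero and carries the singular part of that measure on $[0,\Lambda]$. By
(D1) it is finite. Since $\Lambda$ is arbitrary and such $g$ are dense, the result
follows.
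\end{proof}

The next statement is essentially the theorem of \cite{HR}, where $|\eps_1|$ is
assumed to have a positive lower bound on some open set. The matrices
\eqref{matrices} allow a short proof without that assumption.

\begin{prop}\label{flat}
A given $\la\ge0$ is an eigenvalue of $L(k_x)$ for at most countably many real
$k_x$.
\end{prop}

\begin{proof}
Take $\Lambda\ge\la$. Let $k_x=k_*+1+it$ with $t\to\infty$, and use the basis
$e^{2\pi inx\pm\xi_ny}$ ($n$ slow) of $\cE$. The numbers $\pm\Re\xi_n$ are distinct
and independent of $t$. So the Gram matrix of this basis in $\cH_0$ and its inverse
stay bounded. In this basis $\Theta|_\cE$ is diagonal, and its entries
$e^{\pm\xi_n}$ have distinct constant moduli. Lemma \ref{green} and
\eqref{matrices} give
$$T=\Theta|_\cE+O(1/t),\qquad S_\pm=I+O(1/t).$$
For large $t$, therefore, $T$ has simple eigenvalues and uniformly bounded spectral
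projections.

In particular, the discriminant of the characteristic polynomial of $T$ has only
isolated zeros in the strip $|\Re k_x-k_*|<2$. On the rest of the strip define
$$\Psi(k_x)=\prod_P\det\bigl(PS_++(I-P)S_-\bigr),$$
where $P$ runs through all $2^d$ spectral projections of $T$. This function is
single-valued and holomorphic on a connected set, and it tends to $1$ along the
line above. Hence it has at most countably many zeros.

Suppose that $\la$ is an eigenvalue of $L(k_x)$ at a real point where $\Psi$ is
defined. By Lemma \ref{decay} there is $c\ne0$ with $S_\pm c\in E_\pm(T)$. If $P$
is the spectral projection onto $E_-(T)$, then $PS_+c=(I-P)S_-c=0$. So
$\Psi(k_x)=0$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{structure}
\begin{enumerate}
\item For every $\Lambda>0$ there are points $-\pi=\kappa_0<\dots<\kappa_m=\pi$
with the following properties. Each $L(\kappa_i)$ has finitely many eigenvalues in
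$[0,\Lambda]$. On each interval $(\kappa_{i-1},\kappa_i)$, the eigenvalues of
$L(k_x)$ in $[0,\Lambda]$, embedded ones included, are the values of finitely many
real-analytic functions $\theta_1(k_x)<\dots<\theta_n(k_x)$. Each $\theta_j$ has
constant finite multiplicity, a non-vanishing derivative, and a convergent Puiseux
expansion at both ends. It lies in $\sigma(L_0(k_x))$ either for all $k_x$ in the
interval or for none.
\item The spectrum of $L$ is purely absolutely continuous.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Lemma \ref{decay}, the multiplicity of $\la$ as an eigenvalue of $L(k_x)$ is
the dimension of $\{c: S_\pm c\in E_\pm(T)\}$. It is therefore bounded on
$[-\pi,\pi]\times[0,\Lambda]$, and its level sets are definable. So is the subset
on which $\la\in\sigma(L_0(k_x))$. Apply (D2) to these sets. Each $L(k_x)$ has at
most countably many eigenvalues, so the set where the multiplicity is positive
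contains no vertical segment. It is thus a finite union of points and graphs. By
Proposition \ref{flat} no $\theta_j$ is constant. The analytic and definable
function $\theta_j'$ then has finitely many zeros by (D1), and we add these to the
partition. The expansions at the ends follow from (D3).

(2) Let $A\subset[0,\Lambda]$ be a Borel set of measure zero. By Proposition
\ref{nosc}, the spectral projection of $L(k_x)$ for $A$ vanishes unless $A$
contains an eigenvalue of $L(k_x)$. By (1), this happens only if $k_x$ is one of
the $\kappa_i$ or lies in one of finitely many null sets $\theta_j^{-1}(A)$. The
direct integral of these projections is therefore zero.
\end{proof}

Finally, we show that the restriction to a bounded frequency range is necessary,
even if embedded eigenvalues are ignored.

\begin{prop}\label{infinite}
There are $\eps_0$ and $\eps_1$ for which $\sigma(L(0))\setminus\sigma(L_0(0))$ is
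infinite.
\end{prop}

\begin{proof}
Theorem \ref{sharp} provides a $\Z^2$-periodic $\rho$ and numbers $0<a<b$ such that
$[a,b]$ is disjoint from the spectrum of $-\rho^{-1}\Delta$ in the plane. Fix
$\varphi\in C_c^\infty((0,1)^2)$ with $\int|\nabla\varphi|^2>b\int\rho|\varphi|^2$.
Then $f_\mu=(-\Delta-\mu\rho)\varphi$ satisfies
$\norm{f_\mu}^2\le C_0\int f_\mu\overline\varphi$ for some $C_0$ and all
$\mu\in[a,b]$. All coefficients below take values in $[\inf\rho,\sup\rho+C_0/a]$.

Given a pair $(\eps_0,\eps)$ and $h\in(0,1)$, replace both coefficients by
$\rho(Mx,My)$ in the layers $y\in(0,h)+\Z$, where $M$ is a large integer. We first
show that $M^2[a,b]\not\subset\sigma(L_0(0))$. Let $\psi$ be a normalised Bloch
function with eigenvalue $\la\in M^2[a,b]$. Let
$\chi,\widetilde\chi\in C_c^\infty(0,h)$ be functions of $y$, with
$\widetilde\chi=1$ near the support of $\chi$. The gap of the rescaled medium and
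Caccioppoli's inequality give
$$cM^2\norm{\chi\psi}\le\norm{[\Delta,\chi]\psi}
\le C\norm{\psi}_{H^1(\T\times\operatorname{supp}\chi)}
\le CM\norm{\widetilde\chi\psi}.$$
By iteration, $\psi$ has $H^1$-norm $O(1/M)$ on the middle third of each layer.
Cutting $\psi$ off there in two consecutive layers shows that $\la$ is within
$O(1/M)$ of a Dirichlet eigenvalue of $-\eps_0^{-1}\Delta$ on $\T\times(0,2)$. There
are $O(M^2)$ such eigenvalues below $bM^2+1$. So $\sigma(L_0(0))\cap M^2[a,b]$ has
measure $O(M)$, and we can choose $\la=M^2\mu\notin\sigma(L_0(0))$ with
$\mu\in[a,b]$.

If $\la$ is not already an eigenvalue of $L(0)$, let $Y=(0,1/M)^2$. The operator
$\mathbf 1_Y(-\Delta-\la\eps)^{-1}\mathbf 1_Y$ is compact and self-adjoint. Testing
it with $f_\mu(Mx,My)$ shows that it has an eigenvalue $\kappa\ge(C_0M^2)^{-1}$. Add
the constant $(\la\kappa)^{-1}\le C_0/a$ to $\eps$ on $Y$. Then $\la$ becomes an
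eigenvalue of $L(0)$. Thus a change confined to the layers produces an arbitrarily
large eigenvalue outside $\sigma(L_0(0))$.

By the trace inequality, any change of the coefficients confined to the layers has
norm $O(h)$ as a multiplier from $H^1(\Omega)$ to $H^{-1}(\Omega)$. The resolvent
$(-\Delta-z\eps)^{-1}\eps$ on $H^1(\Omega)$ therefore changes by $O(h)$, locally
uniformly on the resolvent set, and the same holds for $\eps_0$. So any finite
number of eigenvalues outside $\sigma(L_0(0))$ persist, slightly displaced, under
all such changes if $h$ is small enough.

Start from $\eps=\eps_0=\rho$ and repeat the construction with widths
$h_j\searrow0$. Choose $h_{j+1}$ so small that $j$ eigenvalues of the $j$-th pair
persist in this sense. The coefficients converge almost everywhere, and the limit
differs from the $j$-th pair only in the layers of width $h_{j+1}$. It therefore has
at least $j$ distinct eigenvalues outside $\sigma(L_0(0))$, for every $j$.
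\end{proof}

\end{document}
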